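\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,lmodern,microtype}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\cm}{\mathrm{cm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\widetilde\nabla}
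\newcommand{\dx}{\mathop{}\!\mathrm{d}}
\newcommand{\Rdiag}{\R^2_{\!\scriptscriptstyle\diagup}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\skp}{\langle}{\rangle}

\title[The aggregation equation as a gradient flow of the kinetic energy]
{A short proof that the aggregation equation is a gradient flow of the kinetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esposito, Gvalani, Schlichting, and Schmidtchen showed that the weak solutions of the one-dimensional aggregation equation with cubic potential are exactly the curves of maximal slope of the kinetic energy, for a transport metric modelled on inelastic collisions. We give a short, self-contained proof of their theorem. It rests on the observation that the De Giorgi functional is the constant term of a non-negative quadratic polynomial whose linear term is the weak form of the equation. The argument needs no compactness, no geodesics, and no representation of absolutely continuous curves by fluxes.
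\end{abstract}

\maketitle

\section{Introduction}

This note concerns the aggregation equation on the real line,
\begin{equation}\label{eq:agg}
  \partial_t f_t=\partial_v\bigl(f_t\,\partial_vW*f_t\bigr),\qquad W(v)=\frac{1-e}{6}\,|v|^3 .
\end{equation}
The unknown $f_t$ is the law of the velocities in a granular gas with coefficient of restitution $e\in[0,1)$. The model goes back to~\cite{BCP97}, and its description as a $2$-Wasserstein gradient flow of the interaction energy is classical~\cite{CMV03,AGS08}.

A second variational description was found by Esposito, Gvalani, Schlichting, and Schmidtchen~\cite{EGSS}. They constructed a \emph{collision metric}, in the dynamical style of~\cite{BB00,DNS09}, for which the driving functional of~\eqref{eq:agg} is the kinetic energy. Related structures exist for the Boltzmann and Landau equations~\cite{Erbar,CDDW}. The main theorem of~\cite{EGSS}, Theorem~3.6 there\footnote{Statement numbers in~\cite{EGSS} refer to the arXiv version.}, identifies weak solutions with the zeros of the De Giorgi functional.

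The proof in~\cite{EGSS} represents an absolutely continuous curve by a flux, establishes a chain rule, and completes a square. The first of these steps is the expensive one. It is obtained, as in~\cite[Theorem~5.17]{DNS09}, after developing lower semicontinuity of the action, compactness for the continuity equation, arc-length reparametrisation, and geodesics~\cite[Propositions~2.11, 2.14, 2.17, 2.20 and Lemma~2.16]{EGSS}. We show that this step can be left out altogether.

We fix the notation in Section~\ref{ss:notation}, explain the idea in Section~\ref{ss:formal}, and describe the results and their sources in Section~\ref{ss:outline}.

\subsection{Notation and preliminaries}\label{ss:notation}

Let $\cP(\R)$ be the set of Borel probability measures on $\R$. We write $\mu(\varphi)=\int\varphi\dx\mu$ and $m_1(\mu)=\int|v|\dx\mu$. The measures with finite $p$-th moment form $\cP_p(\R)$, and those among them with mean zero form $\cP_p^{\cm}(\R)$. Set
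\[
  \Rdiag=\{(v,v_*)\in\R^2:v\ne v_*\},\qquad \kappa=\frac{1-e}{4},\qquad \sigma_e(v,v_*)=\kappa|v-v_*| .
\]
For $\varphi\in C^1(\R)$, $\mu\in\cP(\R)$, and functions $a,b$ on $\Rdiag$, put
\[
  \tn\varphi(v,v_*)=\varphi'(v_*)-\varphi'(v),\qquad
  \skp{a,b}_\mu=\iint_{\Rdiag}ab\,\sigma_e\dx(\mu\otimes\mu),\qquad
  \norm{a}_\mu^2=\skp{a,a}_\mu .
\]
With $h(v)=v^2/2$, the \emph{kinetic energy} and its \emph{dissipation} are
\[
  \cE(\mu)=\mu(h),\qquad
  \cD(\mu)=\norm{\tn h}_\mu^2=\kappa\iint|v-v_*|^3\dx(\mu\otimes\mu)\in[0,\infty].
\]
Our test functions are $\cT=\{\varphi\in C^1(\R):\varphi'\text{ is bounded}\}$. Since $\kappa\le1/4$,
\begin{equation}\label{eq:basic}
  \norm{\tn\varphi}_\mu^2\le 2\,\norm{\varphi'}_\infty^2\,m_1(\mu)\qquad\text{for }\varphi\in\cT .
\end{equation}

Apart from basic measure theory, the main proof uses three textbook facts. The first two concern the $1$-Wasserstein distance $d_1$ on $\cP_1$.
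\begin{itemize}
\item[(F1)] $d_1(\mu,\nu)=\sup\{\nu(\varphi)-\mu(\varphi):\varphi\in\cT,\ |\varphi'|\le1\}$. This is Kantorovich--Rubinstein duality~\cite[Remark~6.5]{Villani}, with the Lipschitz functions mollified. In particular, $|m_1(\mu)-m_1(\nu)|\le d_1(\mu,\nu)\le m_1(\mu)+m_1(\nu)$.
\item[(F2)] On $\R^k$, convergence in $d_1$ is equivalent to convergence of the integrals of all continuous functions of at most linear growth~\cite[Definition~6.8 and Theorem~6.9]{Villani}.
\item[(F3)] A curve $f$ in an extended metric space is called \emph{absolutely continuous} if $d(f_s,f_t)\le\int_s^tg$ for some $g\in L^1(0,T)$ and all $0\le s\le t\le T$. Its \emph{metric derivative} $|f'|(t)=\lim_{\eps\to0}d(f_t,f_{t+\eps})/|\eps|$ then exists a.e.\ and is the smallest such $g$; see~\cite[Theorem~1.1.2]{AGS08}, applied in the completion of the image of $f$.
\end{itemize}
For $\varphi\in\cT$, the function $|\tn\varphi|^2\sigma_e$ is continuous on $\R^2$, has at most linear growth, and vanishes on the diagonal. As $d_1(\mu\otimes\mu,\nu\otimes\nu)\le2d_1(\mu,\nu)$, (F2) shows that
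\begin{equation}\label{eq:cont}
  \mu\mapsto\norm{\tn\varphi}_\mu\quad\text{is continuous on }(\cP_1(\R),d_1).
\end{equation}

\subsection{The formal argument}\label{ss:formal}

For a smooth curve $x$ and a smooth function $F$ on Euclidean space,
\[
  F(x_T)-F(x_0)+\frac12\int_0^T\bigl(|\dot x_t|^2+|\nabla F(x_t)|^2\bigr)\dx t\ \ge\ 0 .
\]
Take $F=E+\lambda\Phi$. The left-hand side becomes a quadratic polynomial in $\lambda$, whose constant term is the De Giorgi functional of $E$. If that term is zero, then so is the coefficient of $\lambda$, which means
\[
  \Phi(x_T)-\Phi(x_0)+\int_0^T\nabla\Phi(x_t)\cdot\nabla E(x_t)\dx t=0 .
\]
This is the weak form of $\dot x=-\nabla E(x)$. The reasoning involves the speed $|\dot x|$ but never the velocity $\dot x$. In our setting, therefore, no flux has to be constructed, and an upper bound on the slope of the linear functionals $\mu\mapsto\mu(\varphi)$ suffices.

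\subsection{Outline and results}\label{ss:outline}

Section~\ref{sec:metric} recalls the collision metric $d_\cA$ and derives the required slope bound directly from its definition (Proposition~\ref{prop:key}). In Section~\ref{ss:main} we prove the main result, Theorem~\ref{thm:main}: a curve in $\cP_2(\R)$ is a weak solution of~\eqref{eq:agg} if and only if it is absolutely continuous for $d_\cA$ and
\[
  \cG_T(f)=\cE(f_T)-\cE(f_0)+\frac12\int_0^T\bigl(|f'|^2(t)+\cD(f_t)\bigr)\dx t
\]
vanishes. Corollary~\ref{cor:flux} gives the same statement with $|f'|^2$ replaced by the action of any flux, which is how $\cG_T$ is written in~\cite{EGSS}. Section~\ref{ss:stab} is not needed for these results. It shows that the stability and existence theorems of~\cite{EGSS} follow from the same bound. No result of~\cite{EGSS} is assumed anywhere. We do not revisit the geodesics, the tangent spaces, or the lower semicontinuity of $d_\cA$, which play no role here.

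Several ingredients are borrowed. The framework, the truncation of $h$, the comparison of $d_\cA$ with $d_1$, and the use of particles for existence come from~\cite{EGSS}. Perturbing the function in De Giorgi's inequality is the device that relates horizontal and vertical derivatives on metric measure spaces, due to Ambrosio, Gigli, and Savar\'e~\cite{AGS14} and Gigli~\cite[Section~1.1 and Chapter~3]{Gigli}. Estimates of the form~\eqref{eq:key} are the \emph{continuity inequalities} of~\cite{AES}; see also~\cite{GH}. We derive ours as in the proof of~\cite[Theorem~8.3.1]{AGS08}, with almost optimal paths in place of optimal plans; compare~\cite{KMV} for another dynamical distance. The contribution of this note is to combine these ideas into a proof that bypasses the structure theory of $d_\cA$.

\section{The continuity equation and the collision metric}\label{sec:metric}

\subsection{Fluxes and their action}

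The definitions in this section are those of~\cite{EGSS}. As usual, solutions of the continuity equation are taken narrowly continuous in time, so that their endpoints are meaningful.

\begin{defn}[Continuity equation]\label{def:CE}
Let $f:[0,T]\to\cP(\R)$ be narrowly continuous, and let $(U_t)_{t\in[0,T]}$ be a measurable family of finite signed measures on $\Rdiag$. We call $U$ a \emph{flux} for $f$, and write $(f,U)\in\CE_T$, if
\begin{equation}\label{eq:integrable}
  \int_0^T\!\!\iint_{\Rdiag}\sigma_e\dx|U_t|\dx t<\infty
\end{equation}
and, for all $\varphi\in C_c^1(\R)$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:CE}
  f_t(\varphi)-f_s(\varphi)=\int_s^t\!\!\iint_{\Rdiag}\tn\varphi\,\sigma_e\dx U_\tau\dx\tau .
\end{equation}
\end{defn}

In~\cite{EGSS} the equation is tested with functions in $C_c^1((0,T)\times\R)$. The two forms are equivalent: \eqref{eq:CE} is the case of products $\eta(t)\varphi(v)$, and sums of products are dense for the $C^1$ norm.

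\begin{lem}[Unbounded test functions]\label{lem:test}
If $(f,U)\in\CE_T$ and $f_0\in\cP_1(\R)$, then $\sup_tm_1(f_t)<\infty$ and~\eqref{eq:CE} holds for all $\varphi\in\cT$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^1(\R;[0,1])$ equal $1$ near $0$, and insert $\varphi_n=\chi(\cdot/n)\varphi$ into~\eqref{eq:CE}. Since $\varphi$ grows at most linearly, the $\varphi_n'$ are uniformly bounded, and they converge pointwise to $\varphi'$. By~\eqref{eq:integrable}, the right-hand sides converge and are bounded uniformly in $n,s,t$. For $\varphi(v)=\sqrt{1+v^2}$ and $s=0$, Fatou's lemma gives the moment bound. The left-hand sides then converge for every $\varphi\in\cT$ by dominated convergence.
\end{proof}

\begin{defn}[Action and collision metric]
Set $\cA(\mu,U)=\norm{u}_\mu^2$ if $U=u\,(\mu\otimes\mu)$ on $\Rdiag$, and $\cA(\mu,U)=+\infty$ if $U$ has no such density. For $\mu,\nu\in\cP(\R)$, let
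\[
  d_\cA(\mu,\nu)^2=\inf\Bigl\{\int_0^1\cA(\rho_t,U_t)\dx t:\ (\rho,U)\in\CE_1,\ \rho_0=\mu,\ \rho_1=\nu\Bigr\}.
\]
\end{defn}

This is the action of~\cite[Definition~2.8]{EGSS} written out: the integrand used there is infinite on the singular part of $U$, because $\sigma_e>0$ on $\Rdiag$.

\subsection{The collision metric}

The next lemma contains the one estimate on $d_\cA$ that we need.

\begin{lem}[Short paths]\label{lem:short}
Let $\mu,\nu\in\cP_1(\R)$ and $d_\cA(\mu,\nu)<r<\infty$, and put $\delta=r\sqrt{2m_1(\mu)}+2r^2$. Then $d_1(\mu,\nu)\le\delta$ and, for all $\varphi\in\cT$,
\begin{equation}\label{eq:short}
  |\nu(\varphi)-\mu(\varphi)|\le r\,\sup\bigl\{\norm{\tn\varphi}_\rho:\ d_1(\mu,\rho)\le\delta\bigr\}.
\end{equation}
\end{lem}

\begin{proof}
Choose $(\rho,U)\in\CE_1$ from $\mu$ to $\nu$ with total action at most $r^2$. By Lemma~\ref{lem:test}, $\Delta=\sup_td_1(\mu,\rho_t)$ is finite, and the Cauchy--Schwarz inequality in~\eqref{eq:CE} gives
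\begin{equation}\label{eq:CS}
  |\rho_t(\varphi)-\mu(\varphi)|\le r\,\sup_{\tau\in[0,1]}\norm{\tn\varphi}_{\rho_\tau}\qquad\text{for }t\in[0,1],\ \varphi\in\cT .
\end{equation}
Take the supremum over $t$ and over $|\varphi'|\le1$. By (F1) and~\eqref{eq:basic}, we get $\Delta^2\le2r^2(m_1(\mu)+\Delta)$, whence $\Delta\le\delta$. Now~\eqref{eq:short} is~\eqref{eq:CS} at $t=1$.
\end{proof}

From now on, $\AC$ denotes the set of curves $[0,T]\to\cP_1(\R)$ that are absolutely continuous for $d_\cA$, and $|f'|$ is the metric derivative for $d_\cA$.

\begin{lem}[Speed and action]\label{lem:speed}
The function $d_\cA$ is an extended metric on $\cP_1(\R)$. If $(f,U)\in\CE_T$, $f_0\in\cP_1(\R)$, and $\int_0^T\cA(f_t,U_t)\dx t<\infty$, then $f\in\AC$ and $|f'|^2(t)\le\cA(f_t,U_t)$ for a.e.\ $t$.
\end{lem}

\begin{proof}
An affine change of time with slope $\lambda$ multiplies the flux by $\lambda$ and $\cA$ by $\lambda^2$. The choice $\lambda=-1$ gives symmetry. Two consecutive paths with total actions at most $a^2$ and $b^2$, run in times $a/(a+b)$ and $b/(a+b)$, form a path with total action at most $(a+b)^2$. This is the triangle inequality. Constant curves have zero action, and Lemma~\ref{lem:short} shows that $d_\cA$ separates points. Finally, $f_t\in\cP_1(\R)$ by Lemma~\ref{lem:test}, and the choice $\lambda=t-s$ gives
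\[
  d_\cA(f_s,f_t)\le\Bigl((t-s)\int_s^t\cA(f_\tau,U_\tau)\dx\tau\Bigr)^{1/2}\le\frac12\int_s^t\bigl(1+\cA(f_\tau,U_\tau)\bigr)\dx\tau .
\]
Hence $f\in\AC$, and the first inequality bounds $|f'|$ at the Lebesgue points of the action.
\end{proof}

\begin{prop}[Continuity inequality]\label{prop:key}
Let $f\in\AC$. Then $d_1(f_s,f_t)\le C\,d_\cA(f_s,f_t)$, where $C$ depends only on upper bounds for $m_1(f_0)$ and $\int_0^T|f'|$. Moreover, for all $\varphi\in\cT$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:key}
  |f_t(\varphi)-f_s(\varphi)|\le\int_s^t\norm{\tn\varphi}_{f_\tau}\,|f'|(\tau)\dx\tau .
\end{equation}
\end{prop}

\begin{proof}
All the distances $d_\cA(f_s,f_t)$ are at most $\int_0^T|f'|$. Lemma~\ref{lem:short} with $\mu=f_0$ therefore bounds $m_1(f_t)$ uniformly in $t$. The same lemma with $\mu=f_s$ and $r\downarrow d_\cA(f_s,f_t)$ gives the first claim. By (F1), the function $t\mapsto f_t(\varphi)$ is absolutely continuous.

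Fix a time $t<T$ at which both its derivative and $|f'|(t)$ exist. Apply~\eqref{eq:short} with $\mu=f_t$, $\nu=f_{t+\eps}$, and $r=d_\cA(f_t,f_{t+\eps})+\eps^2$. As $\eps\downarrow0$, we have $r/\eps\to|f'|(t)$ and $\delta\to0$, so the supremum in~\eqref{eq:short} tends to $\norm{\tn\varphi}_{f_t}$ by~\eqref{eq:cont}. Thus $|\frac{\dx}{\dx t}f_t(\varphi)|\le\norm{\tn\varphi}_{f_t}|f'|(t)$, and we integrate.
\end{proof}

\section{The aggregation equation as a gradient flow}

\begin{defn}[Weak solution]
A curve $f:[0,T]\to\cP_2(\R)$ is a \emph{weak solution} of~\eqref{eq:agg} if $(f,U^\cE)\in\CE_T$, where
\[
  U^\cE_t=-\tn h\,(f_t\otimes f_t)=(v-v_*)\,(f_t\otimes f_t).
\]
\end{defn}

For this flux, \eqref{eq:CE} states that the \emph{residual}
\[
  \cR_{s,t}(\varphi)=f_t(\varphi)-f_s(\varphi)+\int_s^t\skp{\tn\varphi,\tn h}_{f_\tau}\dx\tau
\]
vanishes. This is the usual weak form of~\eqref{eq:agg}, since symmetry in $v$ and $v_*$ gives $\skp{\tn\varphi,\tn h}_\mu=\int\varphi'\,(\partial_vW*\mu)\dx\mu$. Note also that $\cA(f_t,U_t^\cE)=\cD(f_t)$.

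\begin{defn}[Curve of maximal slope]
For $f\in\AC$ with values in $\cP_2(\R)$, let
\[
  \cG_{s,t}(f)=\cE(f_t)-\cE(f_s)+\frac12\int_s^t\bigl(|f'|^2(\tau)+\cD(f_\tau)\bigr)\dx\tau\in(-\infty,+\infty].
\]
We call $\cG_T=\cG_{0,T}$ the \emph{De Giorgi functional}, and $f$ a \emph{curve of maximal slope} if $\cG_T(f)=0$.
\end{defn}

In~\cite{EGSS}, curves take values in $\cP_2^{\cm}(\R)$ and have $|f'|\in L^2(0,T)$. Our setting contains that one. Conversely, the mean is constant along every $f\in\AC$, by~\eqref{eq:key} with $\varphi(v)=v$, and $|f'|\in L^2(0,T)$ whenever $\cG_T(f)$ is finite.

\subsection{Characterisation of weak solutions}\label{ss:main}

As $h\notin\cT$, we truncate. For $R>0$, define $h_R\in\cT$ by $h_R(0)=0$ and $h_R'(v)=\max\{-R,\min\{v,R\}\}$. Let $\theta_R(v,v_*)$ be the fraction of the segment between $v$ and $v_*$ that lies in $[-R,R]$. Then
\begin{equation}\label{eq:trunc}
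  \tn h_R=\theta_R\,\tn h,\qquad\text{and}\qquad 0\le\theta_R\uparrow1,\quad 0\le h_R\uparrow h\quad\text{as }R\uparrow\infty .
\end{equation}
In particular, \eqref{eq:key} for $h_R$ gives $|\cE(f_t)-\cE(f_s)|\le\int_s^t\cD(f_\tau)^{1/2}|f'|(\tau)\dx\tau$ for every $f\in\AC$ with values in $\cP_2(\R)$. So $\cD^{1/2}$ is a strong upper gradient for $\cE$, and the terminology above agrees with~\cite{AGS08}.

\begin{lem}[The De Giorgi functional controls the residual]\label{lem:residual}
Let $f\in\AC$ take values in $\cP_2(\R)$, with $\cG_T(f)<\infty$. Then, for all $0\le s\le t\le T$ and $\varphi\in C_c^1(\R)$, we have $0\le\cG_{s,t}(f)\le\cG_T(f)$ and
\begin{equation}\label{eq:residual}
  \cR_{s,t}(\varphi)^2\le2\,\cG_T(f)\int_s^t\norm{\tn\varphi}_{f_\tau}^2\dx\tau .
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda\in\R$. For $\psi=h_R+\lambda\varphi$, Proposition~\ref{prop:key} and Young's inequality give
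\[
  f_t(\psi)-f_s(\psi)+\frac12\int_s^t\bigl(|f'|^2(\tau)+\norm{\tn\psi}_{f_\tau}^2\bigr)\dx\tau\ge0 .
\]
We have $|\tn\psi|\le|\tn h|+|\lambda\tn\varphi|$, and $\int_0^T\cD(f_\tau)\dx\tau$ is finite. So we may let $R\to\infty$ by~\eqref{eq:trunc} and dominated convergence. Expanding the square, we find
\[
  \cG_{s,t}(f)+\lambda\,\cR_{s,t}(\varphi)+\frac{\lambda^2}{2}\int_s^t\norm{\tn\varphi}_{f_\tau}^2\dx\tau\ge0\qquad\text{for all }\lambda\in\R .
\]
The choice $\lambda=0$ gives $\cG_{s,t}(f)\ge0$ on every interval. Since $\cG_T=\cG_{0,s}+\cG_{s,t}+\cG_{t,T}$, it follows that $\cG_{s,t}(f)\le\cG_T(f)$. The discriminant of the polynomial is non-positive, which yields~\eqref{eq:residual}.
\end{proof}

\begin{thm}[Weak solutions and curves of maximal slope coincide]\label{thm:main}
Every $f\in\AC$ with values in $\cP_2(\R)$ satisfies $\cG_T(f)\ge0$. A curve $f:[0,T]\to\cP_2(\R)$ is a weak solution of~\eqref{eq:agg} if and only if $f\in\AC$ and $\cG_T(f)=0$. In that case, $|f'|^2(t)=\cD(f_t)$ for a.e.\ $t$.
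\end{thm}

\begin{proof}
The first claim is contained in Lemma~\ref{lem:residual}.

Suppose that $f\in\AC$ and $\cG_T(f)=0$. The curve is narrowly continuous by Proposition~\ref{prop:key}. Each $U_t^\cE$ is a finite measure, and~\eqref{eq:integrable} holds because
\[
  \iint\sigma_e\dx|U_t^\cE|=\kappa\iint|v-v_*|^2\dx(f_t\otimes f_t)\le\kappa+\cD(f_t).
\]
All residuals vanish by~\eqref{eq:residual}, so $f$ is a weak solution.

Conversely, let $f$ be a weak solution. By Lemma~\ref{lem:test} and~\eqref{eq:trunc},
\[
  f_0(h_R)-f_T(h_R)=\int_0^T\!\!\iint_{\Rdiag}\theta_R\,|\tn h|^2\,\sigma_e\dx(f_t\otimes f_t)\dx t .
\]
Monotone convergence gives $\int_0^T\cD(f_t)\dx t=\cE(f_0)-\cE(f_T)<\infty$. Lemma~\ref{lem:speed}, applied to $U^\cE$, now shows that $f\in\AC$ and $|f'|^2(t)\le\cD(f_t)$ a.e. Hence
\[
  0\le\cG_T(f)=\frac12\int_0^T\bigl(|f'|^2(t)-\cD(f_t)\bigr)\dx t\le0 ,
\]
and equality holds throughout.
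\end{proof}

In~\cite{EGSS}, the functional is written with the action of a flux in place of $|f'|^2$, that is, as
\[
  \cG_T(f,U)=\cE(f_T)-\cE(f_0)+\frac12\int_0^T\bigl(\cA(f_t,U_t)+\cD(f_t)\bigr)\dx t .
\]
For the flux with $\cA(f_t,U_t)=|f'|^2(t)$ this is $\cG_T(f)$. Every other choice of flux is covered as well.

\begin{cor}[Formulation with fluxes]\label{cor:flux}
Let $(f,U)\in\CE_T$, where $f$ takes values in $\cP_2(\R)$. Then $\cG_T(f,U)\ge0$, with equality if and only if $U_t=U_t^\cE$ for a.e.\ $t$. In particular, $f$ is a weak solution if and only if $\cG_T(f,U)=0$ for some flux $U$.
\end{cor}

\begin{proof}
If $U=U^\cE$ a.e., then $f$ is a weak solution and $\cG_T(f,U)=\cG_T(f)=0$ by Theorem~\ref{thm:main}. In general we may assume $\cG_T(f,U)<\infty$, and then $\cG_T(f,U)\ge\cG_T(f)\ge0$ by Lemma~\ref{lem:speed}. If $\cG_T(f,U)=0$, it follows that $f$ is a weak solution and that $U$ and $U^\cE$ both have action $|f'|^2(t)$ for a.e.\ $t$. Their average is again a flux for $f$, so its action is at least $|f'|^2(t)$. Strict convexity of $\norm{\cdot}_{f_t}^2$ forces $U_t=U_t^\cE$.
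\end{proof}

\subsection{Stability and existence}\label{ss:stab}

The proof of the main theorem is complete. We now recover its two companions, \cite[Theorems~3.8 and~3.9]{EGSS}. Here a flux must be produced, to show that a limit curve is absolutely continuous. We use the Riesz representation argument of~\cite[Theorem~8.3.1]{AGS08}.

\begin{lem}[From the inequality to a flux]\label{lem:riesz}
Let $f:[0,T]\to\cP_1(\R)$ be $d_1$-continuous. Suppose that~\eqref{eq:key} holds for all $\varphi\in C_c^1(\R)$, with a non-negative $g\in L^2(0,T)$ in place of $|f'|$. Then $f$ has a flux $U$ with $\int_0^T\cA(f_t,U_t)\dx t\le\int_0^Tg^2\dx t$.
\end{lem}

\begin{proof}
The measure $\sigma_e\dx(f_t\otimes f_t)\dx t$ on $[0,T]\times\Rdiag$ is finite; let $H$ be its $L^2$ space. For a partition $(t_j)$ of $[0,T]$ and $\varphi_j\in C_c^1(\R)$, put
\[
  \xi=\sum_j\mathbf 1_{[t_{j-1},t_j)}\tn\varphi_j,\qquad
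  L(\xi)=\sum_j\bigl(f_{t_j}(\varphi_j)-f_{t_{j-1}}(\varphi_j)\bigr).
\]
By hypothesis, $|L(\xi)|\le\norm{g}_{L^2}\norm{\xi}_H$. So $L$ is a well-defined bounded linear form on the subspace $S$ of all such $\xi$, and it is represented by some $u\in\overline S$ with $\norm{u}_H\le\norm{g}_{L^2}$. Then $U_t=u_t\,(f_t\otimes f_t)$ satisfies~\eqref{eq:integrable}, \eqref{eq:CE}, and the bound on the action.

It remains to check that the measures $U_t$ are finite. For $\mu\in\cP_1(\R)$, let $\Gamma(\mu)=\iint|v-v_*|\dx(\mu\otimes\mu)$. Given $\varphi\in C_c^1(\R)$, put $\psi=\varphi'-\mu(\varphi')$. The measure $\nu=\psi\mu$ has total mass zero. Writing $|v-v_*|=\int(\mathbf 1_{v\le x<v_*}+\mathbf 1_{v_*\le x<v})\dx x$, we obtain the classical identity
\[
  \iint|v-v_*|\dx(\nu\otimes\nu)=-2\int_\R\nu\bigl((-\infty,x]\bigr)^2\dx x\le0 .
\]
Moreover, $2\int|v-v_*|\dx\mu(v_*)\ge\Gamma(\mu)$ for every $v$, by the triangle inequality. Expanding $(\psi(v_*)-\psi(v))^2$ therefore gives
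\[
  \frac1\kappa\norm{\tn\varphi}_\mu^2\ge\Gamma(\mu)\,\mu(\psi^2)=\frac{\Gamma(\mu)}2\iint|\tn\varphi|^2\dx(\mu\otimes\mu).
\]
Since $u$ is an a.e.\ limit of elements of $S$, Fatou's lemma yields
\[
  \int_0^T\Gamma(f_t)\iint_{\Rdiag}u_t^2\dx(f_t\otimes f_t)\dx t\le\frac2\kappa\norm{u}_H^2 .
\]
Thus, for a.e.\ $t$, either $u_t\in L^2(f_t\otimes f_t)$, or $f_t$ is a Dirac mass and $U_t=0$. At the remaining times we set $U_t=0$.
\end{proof}

\begin{rem}
For $f\in\AC$ with $|f'|\in L^2(0,T)$, we may take $g=|f'|$. Together with Lemma~\ref{lem:speed}, this gives a flux with $\cA(f_t,U_t)=|f'|^2(t)$ a.e. Hence $\cG_T(f)=\min_U\cG_T(f,U)$ when $f$ takes values in $\cP_2(\R)$.
\end{rem}

\begin{thm}[Stability]\label{thm:stab}
Let $f^n\in\AC$ take values in $\cP_2^{\cm}(\R)$, with $\sup_n\cG_T(f^n)<\infty$. Assume that $f_0^n\to\mu_0$ narrowly and $\cE(f^n_0)\to\cE(\mu_0)<\infty$. Then a subsequence converges in $d_1$, uniformly on $[0,T]$, to a curve $f\in\AC$ with values in $\cP_2^{\cm}(\R)$, such that $f_0=\mu_0$ and $\cG_T(f)\le\liminf_n\cG_T(f^n)$.
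\end{thm}

\begin{proof}
Pass to a subsequence realising the lower limit. By Lemma~\ref{lem:residual},
\[
  \cE(f_t^n)+\frac12\int_0^t|(f^n)'|^2\dx\tau\le\cE(f_0^n)+\cG_T(f^n)\le C .
\]
The set $\{\mu\in\cP_2^{\cm}(\R):\cE(\mu)\le C\}$ is $d_1$-compact, by Prokhorov's theorem and uniform integrability of $|v|$. By Proposition~\ref{prop:key}, the curves are uniformly $\frac12$-H\"older for $d_1$. Along a further subsequence, therefore, $f^n\to f$ uniformly by the Arzel\`a--Ascoli theorem, and $|(f^n)'|\rightharpoonup g$ in $L^2(0,T)$.

By~\eqref{eq:basic} and~\eqref{eq:cont}, $\norm{\tn\varphi}_{f^n_\tau}\to\norm{\tn\varphi}_{f_\tau}$ strongly in $L^2(0,T)$. So~\eqref{eq:key} passes to the limit, with $g$ in place of $|f'|$. Lemmas~\ref{lem:riesz} and~\ref{lem:speed} give $f\in\AC$ and
\[
  \int_0^T|f'|^2\dx t\le\int_0^Tg^2\dx t\le\liminf_n\int_0^T|(f^n)'|^2\dx t .
\]
The functionals $\cE$ and $\cD$ have non-negative continuous integrands, so they are narrowly lower semicontinuous. Fatou's lemma in time completes the proof.
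\end{proof}

\begin{thm}[Existence]
Every $\mu_0\in\cP_2^{\cm}(\R)$ is the initial value of a curve of maximal slope.
\end{thm}

\begin{proof}
Take the empirical measures of an independent sample from $\mu_0$ and subtract their means. By the law of large numbers, almost every sample gives measures $\frac1n\sum_i\delta_{v_i^n(0)}\in\cP_2^{\cm}(\R)$ that converge to $\mu_0$ narrowly and in energy. The system
\[
  \dot v_i^n=-\frac{2\kappa}{n}\sum_{j=1}^n|v_i^n-v_j^n|\,(v_i^n-v_j^n),\qquad i=1,\dots,n,
\]
has a locally Lipschitz right-hand side, conserves $\sum_iv_i^n$, and does not increase $\sum_i|v_i^n|^2$. It therefore has a global solution. The curve $f_t^n=\frac1n\sum_i\delta_{v_i^n(t)}$ satisfies $\frac{\dx}{\dx t}f_t^n(\varphi)=-\skp{\tn\varphi,\tn h}_{f^n_t}$, so it is a weak solution, and $\cG_T(f^n)=0$ by Theorem~\ref{thm:main}. Theorem~\ref{thm:stab} provides a limit $f$ with $f_0=\mu_0$ and $0\le\cG_T(f)\le0$.
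\end{proof}

\end{document}
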